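\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathbb H}
\newcommand{\BP}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bergman projections of Reinhardt domains]{Bergman projections of
Reinhardt domains: sharp $L^p$ ranges and smooth degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32A07, 32A36}

\begin{abstract}
The $L^p$ range of the Bergman projection is determined for every pseudoconvex
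Reinhardt domain in $\C^2$. The range can reduce to $p=2$ on a smoothly bounded
pseudoconvex domain. In every dimension, the Reinhardt domains with this
degeneracy are characterized, and the range is found for all monomial polyhedra
with real exponents.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega\subset\C^n$, $n\ge2$, be a pseudoconvex Reinhardt domain with
nontrivial Bergman space. Its logarithmic image
\begin{equation}
G=\{x\in\R^n:(e^{x_1},\dots,e^{x_n})\in\Omega\}
\end{equation}
is convex. Let $I(\Omega)$ be the set of $p\in(1,\infty)$ for which the Bergman
projection $\BP$ is bounded on $L^p(\Omega)$. The aim of this paper is to read
$I(\Omega)$ off from $G$.

Edholm and McNeal \cite{EM17} did this for the triangles
$\h_\gamma=\{|z_1|^\gamma<|z_2|<1\}$. They found a nondegenerate interval for
rational $\gamma$, and $I(\h_\gamma)=\{2\}$ for irrational $\gamma$. They also
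asked for one result covering both this degeneracy and the degeneracy that
Zeytuncu \cite{Zey13} had produced with exponential cusps. The first theorem
below is such a result, and it needs no regularity assumption.

Suppose that $\Omega\subset\C^2$ is bounded and $G$ is unbounded. Then
$\partial G$ is a convex curve with two \emph{ends}. Along each end the tangent
converges to a direction $-(a,b)$ with $a,b\ge0$. Call the end \emph{rational} if
$a,b$ can be taken to be coprime integers; $a+b$ is then its \emph{height}. Let
$\vartheta(t)$ be the angle between the one-sided tangent at arclength $t$ and
the limiting direction. Call the end \emph{tame} if, for some $T>0$,
\begin{equation}\label{E:tame}
\vartheta(t+T)\le\tfrac12\vartheta(t)\qquad\text{for all large }t.
\end{equation}

\begin{theorem}\label{T:plane}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex Reinhardt domain. If $G$ is
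bounded, then $I(\Omega)=(1,\infty)$. If $G$ is unbounded and both ends are
rational and tame, then
\[
I(\Omega)=\Big(\frac{2\kappa}{\kappa+1},\frac{2\kappa}{\kappa-1}\Big),
\]
where $\kappa$ is the larger of the two heights. In all other cases
$I(\Omega)=\{2\}$.
\end{theorem}

The ends of $\h_\gamma$ are straight, with directions $-(1,0)$ and
$-(1,\gamma)$, so both main theorems of \cite{EM17} are special cases.
Zeytuncu's cusps are rational ends that are not tame. Tameness can also fail on
a smooth boundary:

\begin{corollary}\label{C:smooth}
There is a bounded pseudoconvex complete Reinhardt domain $\Omega\subset\C^2$
with $C^\infty$ boundary and $I(\Omega)=\{2\}$. In contrast,
$I(\Omega)=(1,\infty)$ for every bounded convex Reinhardt domain in $\C^2$.
\end{corollary}

Whether any smoothly bounded pseudoconvex domain has $I(\Omega)=\{2\}$ is
Problem 2 in the survey \cite{Zey20}. The example also answers Problem 5 there
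in the negative for smooth domains.

Theorem \ref{T:plane} comes from a criterion that allows unbounded domains and
any dimension. Put $\one=(1,\dots,1)$, $\phi_k(z)=z^{k-\one}$ and
$\Lambda=\{k\in\Z^n:\phi_k\in L^2(\Omega)\}$. Let
$h(\xi)=\sup_{x\in G}\ip\xi x$ be the support function of $G$, and define
\begin{equation}
\begin{gathered}
D_s(k)=h(k+s\one)+h(k-s\one)-2h(k),\\
\sigma(\Omega)=\sup\Big\{s\ge0:\ \sup_{k\in\Lambda}D_s(k)<\infty\Big\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{T:main}
Let $1<p<\infty$, $p\ne2$, and consider the conditions
\begin{itemize}
\item[(a)] $\BP$ is bounded on $L^p(\Omega)$;
\item[(b)] $\sup_{k\in\Lambda}\|\phi_k\|_p\|\phi_k\|_{p'}/\|\phi_k\|_2^2<\infty$;
\item[(c)] $|1-\frac2p|<\sigma(\Omega)$.
\end{itemize}
Then {\rm (a)}$\Rightarrow${\rm(b)}$\Leftrightarrow${\rm(c)}. All three are
equivalent if $n=2$, or if $G$ is a polyhedron, or if
$\max(p,p')<3+\frac2{n-2}$.
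\end{theorem}

Thus, in every dimension, $I(\Omega)=\{2\}$ exactly when $\sigma(\Omega)=0$.
Since the last hypothesis always admits $\frac32\le p\le3$, the theorem also
gives all of $I(\Omega)$ whenever $\sigma(\Omega)\le\frac13$.

To say that $G$ is a polyhedron means that, off the coordinate hyperplanes,
$\Omega$ is defined by finitely many inequalities
$|z_1|^{b_1}\cdots|z_n|^{b_n}<c$ with real exponents. Call a ray in $\R^n$
\emph{rational} if it contains a primitive integer vector, and call the
$\ell^1$ norm of that vector its \emph{height}.

\begin{corollary}\label{C:poly}
Let $\Omega\subset\C^n$ be bounded and let $G$ be a polyhedron. If some extreme
ray of the recession cone of $G$ is irrational, then $I(\Omega)=\{2\}$.
Otherwise $I(\Omega)=(\frac{2\kappa}{\kappa+1},\frac{2\kappa}{\kappa-1})$, where
$\kappa$ is the largest height of an extreme ray ($\kappa=1$ if $G$ is bounded).
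\end{corollary}

One would like (a) and (b) to be equivalent for all $\Omega$ and all $p$. This
is false in every dimension beyond two.

\begin{theorem}\label{T:cone}
For each $n\ge3$ there is a bounded pseudoconvex Reinhardt domain in $\C^n$ on
which {\rm(b)} holds for all $p$, while {\rm(a)} fails whenever
$\max(p,p')\ge3+\frac4{n-2}$.
\end{theorem}

For $n\ge3$, this paper does not decide whether (b) implies (a) when
$\max(p,p')$ lies in $[3+\frac2{n-2},3+\frac4{n-2})$.

No formula for the Bergman kernel is available in this generality. In Section
\ref{S:decomp} the lattice $\Lambda$ is instead cut into cells dual to the caps
of $G$. Under (c), the part of $\BP$ belonging to a cell is dominated by an
average over the corresponding cap. These averages are summed in Section
\ref{S:bdd} by a Hardy inequality valid on every convex set without lines. The
main step in its proof factors the averaging operator into one-dimensional
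operators by partial Legendre transforms. Section \ref{S:unbdd} contains the
negative results, and $\sigma(\Omega)$ is computed in Section \ref{S:degen}.

The closest earlier result is due to Bender, Chakrabarti, Edholm and Mainkar
\cite{BCEM}. They proved Corollary \ref{C:poly} when $G$ is a simplicial cone
with rational faces, and the height $\kappa$ is their invariant. Their theorem
contains those of \cite{CZ,EM16} and the rational case of \cite{EM17}. The full
range $(1,\infty)$ is known on smooth pseudoconvex domains of finite type in
$\C^2$ \cite{McN,NRSW} and on certain other Reinhardt domains \cite{Huo}.
Earlier smooth examples with restricted range are not pseudoconvex \cite{Bar},
or are unbounded \cite{KMPS}, or are not known to be degenerate \cite{BS}.
Condition (b) is the analogue of Dostani\'c's test for radial weights on the
disc \cite{Dos}. For such weights, Pel\'aez and R\"atty\"a \cite{PR} showed that
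a doubling condition gives boundedness for all $p$, and Li and Wang \cite{LW}
showed that otherwise only $p=2$ survives. Tameness plays the role of that
doubling condition.

Several ideas are borrowed. The exponent $3+\frac2{n-2}$, and the combination of
a frequency decomposition with Hardy and Hausdorff--Young inequalities, come from
the study of the tube over the light cone \cite{BBPR}. Theorem \ref{T:cone}
transfers to a Reinhardt domain the obstruction found for that tube by
B\'ekoll\'e and Bonami \cite{BB}; see \cite{BN} for its sharpness there. Lemma
\ref{L:caps} is standard convex geometry, cf.\ \cite{BE}. Lemma \ref{L:L1} is a
relative of the economic cap covering theorem \cite{BL} and of the entropy bound
for Hilbert geometries \cite{Tho}. Related Hardy and Hilbert inequalities on
convex sets are studied in \cite{Bam,BP}.

\section{Notation}

The exponent conjugate to $p$ is $p'$, and $\T=\R/2\pi\Z$. Boundedness of $\BP$
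on $L^p$ means that $\|\BP f\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$. By
self-adjointness, this holds for $p$ if and only if it holds for $p'$. The
Lebesgue measure of a set $E$ is $|E|$, and $1_E$ is its indicator.

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for
$X\lesssim Y\lesssim X$. The constants may depend on the dimension and on
parameters fixed in the argument, but never on points, frequencies, cells or
test functions. John's theorem is used in the following form: a convex body in
$\R^d$ lies between an ellipsoid and its concentric $d$-fold dilate.

\section{Decomposing the Bergman projection}\label{S:decomp}

\subsection{Logarithmic coordinates}

The functions $\phi_k$, $k\in\Lambda$, form an orthogonal basis of the Bergman
space; see \cite{JP}. As $\Lambda\ne\emptyset$, the set $G$ contains no line. Put
\[
L(\xi)=\int_Ge^{\ip\xi x}\,dx,\qquad \Gamma=\{\xi\in\R^n:L(\xi)<\infty\}.
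\]
The open cone $\Gamma$ consists of those $\xi$ with $\ip\xi r<0$ for all nonzero
$r$ in the recession cone of $G$. Equivalently, $\ip\xi x\to-\infty$ as
$x\to\infty$ in $G$. The function $h$ is finite on $\Gamma$ and infinite off
$\overline\Gamma$.

Fix $p$ and let $v=(\frac2p-1)\one$. In polar coordinates,
\begin{equation}\label{E:norms}
\begin{gathered}
\|\phi_k\|_2^2=(2\pi)^nL(2k),\qquad \|\phi_k\|_p^p=(2\pi)^nL(p(k+v)),\\
\|\phi_k\|_{p'}^{p'}=(2\pi)^nL(p'(k-v)).
\end{gathered}
\end{equation}
In particular $\Lambda=\Gamma\cap\Z^n$. The substitution
$F(x,y)=f(e^{x+iy})e^{\ip\one{2x/p+iy}}$ is an isometry from $L^p(\Omega)$ onto
$L^p(G\times\T^n)$. It turns $\BP$ into
\begin{equation}\label{E:P}
PF(x,y)=\sum_{k\in\Lambda}e^{i\ip ky}\int_G
\frac{e^{\ip{k+v}x+\ip{k-v}u}}{L(2k)}\,\widehat F(u,k)\,du,
\end{equation}
where $\widehat F(u,k)$ is the $k$th Fourier coefficient of $F(u,\cdot)$.

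\subsection{Caps}

A slightly more general setting will be needed. Let $U\subset\R^d$ be open and
convex, and let $\psi:U\to\R$ be convex. Let $\Gamma_\psi$ be the convex set of
$\xi$ for which $\psi(x)-\ip\xi x\to+\infty$ as $x\to\infty$ in $U$. For
$\xi\in\Gamma_\psi$ define the \emph{gap function} and the \emph{cap}
\[
g(x,\xi)=\psi(x)-\ip\xi x-\inf_{y\in U}\big(\psi(y)-\ip\xi y\big),\qquad
C_\xi=\{x\in U:g(x,\xi)<1\}.
\]
Put $V(\xi)=|C_\xi|$ and $\|\eta\|_\xi=\sup_{x,y\in C_\xi}\ip\eta{x-y}$. Let
$m(\xi)\in U$ be the barycenter of the measure $e^{-g(x,\xi)}dx$ on $U$.

Fix a point $o_\xi$ with $g(o_\xi,\xi)\le\frac12$. By convexity, for all $x\in U$,
\begin{equation}\label{E:dilate}
\begin{gathered}
x-o_\xi\in2(1+g(x,\xi))\,(C_\xi-o_\xi),\\
|\ip\eta{x-o_\xi}|\le2(1+g(x,\xi))\,\|\eta\|_\xi .
\end{gathered}
\end{equation}

\begin{lemma}\label{L:caps}
The following hold with constants independent of $U$ and $\psi$.
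\begin{itemize}
\item[(i)] $|\{g(\cdot,\xi)<\lambda\}|\lesssim\lambda^dV(\xi)$ for
$\lambda\ge1$. For fixed $N\ge0$ and $c>0$,
$\int_U(1+g)^Ne^{-cg}\,dx\approx V(\xi)$, where $g=g(x,\xi)$.
\item[(ii)] The unit ball of $\|\cdot\|_\xi$ has volume $\approx1/V(\xi)$.
\item[(iii)] If $\|\eta-\xi\|_\xi\le\frac14$, then $\eta\in\Gamma_\psi$,
$1+g(\cdot,\eta)\approx1+g(\cdot,\xi)$, $\|\cdot\|_\eta\approx\|\cdot\|_\xi$ and
$V(\eta)\approx V(\xi)$.
\item[(iv)] The map $m$ is smooth and injective, its Jacobian is
$\approx V(\xi)^2$, and $g(m(\xi),\xi)\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{E:dilate}, and (ii) from John's theorem.

For (iii), write $g=g(\cdot,\xi)$ and $\tilde g(x)=g(x)-\ip{\eta-\xi}{x-o_\xi}$.
By \eqref{E:dilate}, $\frac12(g-1)\le\tilde g\le\frac12(3g+1)$. Hence
$\eta\in\Gamma_\psi$ and $|\inf\tilde g|\le\frac12$. Since
$g(\cdot,\eta)=\tilde g-\inf\tilde g$, we get
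$\frac12g-1\le g(\cdot,\eta)\le\frac32g+1$. The remaining comparisons follow
from \eqref{E:dilate}, applied at $\xi$ and at $\eta$.

For (iv), note that $m$ is the gradient of
$\log\int_Ue^{\ip\xi x-\psi(x)}dx$. The Hessian of this function is the
covariance of the probability density proportional to $e^{-g}$. The variance of
$\ip\eta x$ is $\lesssim\|\eta\|_\xi^2$ by \eqref{E:dilate} and (i). It is
$\gtrsim\|\eta\|_\xi^2$ because the density is $\approx1/V(\xi)$ on the John
ellipsoid of $C_\xi$. So the Hessian is positive definite, which gives
injectivity, and by (ii) its determinant is $\approx V(\xi)^2$. The last claim
follows from Jensen's inequality and (i).
\end{proof}

Unless stated otherwise, we take $U=G$ and $\psi=0$. Then $\Gamma_\psi=\Gamma$
and $g(x,\xi)=h(\xi)-\ip\xi x$. Directly from the definitions,
\[
D_s(k)=\sup_{x,u\in G}\big[s\ip\one{x-u}-g(x,k)-g(u,k)\big].
\]
Also $D_s(k)$ is nondecreasing in $s\ge0$, by convexity of $h$. Therefore
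condition (c) of Theorem \ref{T:main} is equivalent to the following: there are
$\theta\in(0,1)$ and $C$ such that
\begin{equation}\label{E:T}
|\ip v{x-u}|\le\theta\big(g(x,k)+g(u,k)\big)+C
\qquad(k\in\Lambda,\ x,u\in G).
\end{equation}

\subsection{Cells and sub-Bergman operators}\label{SS:cells}

Let $Q(\xi,r)=\{\eta:\|\eta-\xi\|_\xi<r\}$ and fix $0<\epsilon\le\frac18$. Lemma
\ref{L:caps}(iii) says that the norms $\|\cdot\|_\xi$ vary slowly, so the usual
construction \cite[\S1.4]{Hor} applies. Take a maximal disjoint family of balls
$Q(\xi_j,\epsilon/C_0)$, with $C_0$ a large dimensional constant. The balls
$Q(\xi_j,\epsilon)$ then cover $\Gamma$. The \emph{cells}
$Q_j=Q(\xi_j,2\epsilon)\subset\Gamma$ have bounded overlap, by comparison of
volumes. Write $V_j=V(\xi_j)$.

Call a smooth function \emph{$A$-adapted to $Q_j$} if it is compactly supported
in $Q_j$ and its derivatives of orders $0,\dots,n+1$, along vectors with
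$\|\cdot\|_{\xi_j}\le1$, are bounded by $A$. Choose $O(1)$-adapted functions
$\beta_j\ge0$ equal to $1$ on $Q(\xi_j,\epsilon)$. The functions
$\chi_j=\beta_j/(\sum_i\beta_i^2)^{1/2}$ are again $O(1)$-adapted, and
$\sum_j\chi_j^2=1_\Gamma$.

For a function $\mu$ on $\R^n$, let $\mu(D)$ be the operator on $\T^n$ that
multiplies the $k$th Fourier coefficient by $\mu(k)$.

\begin{lemma}\label{L:mult}
If $\mu$ is $A$-adapted to $Q_j$, then $\mu(D)$ is convolution with a function
of $L^1(\T^n)$ norm $\lesssim A$. Moreover, for $2\le p<\infty$ and finitely
many functions $H_j$,
\begin{equation}\label{E:HY}
\Big\|\sum_j\chi_j(D)H_j\Big\|_{L^p(\T^n)}\lesssim
\Big(\sum_j\|H_j\|_{L^p(\T^n)}^{p'}\Big)^{1/p'}.
\end{equation}
\end{lemma}

\begin{proof}
The $L^1(\R^n)$ norm of the inverse Fourier transform of $\mu$ is invariant
under affine changes of $\xi$. By John's theorem we may therefore assume that
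$\|\cdot\|_{\xi_j}$ is comparable to the Euclidean norm. Integration by parts
then shows that this $L^1$ norm is $\lesssim A$. The kernel of $\mu(D)$ is the
periodization of the inverse Fourier transform, which proves the first claim.
That claim gives \eqref{E:HY} for $p=\infty$. For $p=2$, \eqref{E:HY} follows
from Plancherel's theorem and $\sum\chi_j^2\le1$. Now interpolate.
\end{proof}

The operator \eqref{E:P} splits as $P=\sum_j\chi_j(D)P_j$, where
\begin{equation}\label{E:Pj}
\begin{gathered}
P_jF(x,\cdot)=\int_G\mu_{j,x,u}(D)F(u,\cdot)\,du,\\
\mu_{j,x,u}(\xi)=\chi_j(\xi)\,\frac{e^{\ip{\xi+v}x+\ip{\xi-v}u}}{L(2\xi)}.
\end{gathered}
\end{equation}
If $Q_j$ contains no lattice point, then $P_j=0$. This is how arithmetic enters:
\eqref{E:T} is needed only at lattice points.

\section{The general case: $L^p$ boundedness}\label{S:bdd}

\subsection{A Hardy inequality for caps}

The basic estimate makes no reference to the lattice.

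\begin{proposition}\label{P:hardy}
Let $2-\frac2n<q<\infty$; if $G$ is a polyhedron, let $1<q<\infty$. Then for
$f\ge0$,
\[
\int_\Gamma\Big(\frac1{V(\xi)}\int_{C_\xi}f\Big)^qV(\xi)^2\,d\xi
\lesssim\int_Gf^q .
\]
\end{proposition}

Let $S_\xi=\{y\in G:g(y,\xi)<2\}$. For $x\in C_\xi$ define
\[
\rho(x,\xi)=\sup\Big\{\frac{\ell(y)}{\ell(x)}:\ y\in S_\xi,\ \ell
\text{ affine and positive on }G\Big\}\ge1 .
\]
This measures how close $x$ is to $\partial G$, relative to the cap. The
proposition will follow from an $L^2$ estimate that gains a power of $\rho$ and
an $L^1$ estimate that loses one.

\subsubsection{The $L^2$ estimate}

\begin{lemma}\label{L:1d}
Let $\psi$ be convex on an open interval $U$, with gap function $g$. For
$\tau\in\Gamma_\psi$ put $I_\tau=\{g(\cdot,\tau)<2\}$ and
$\delta(t,\tau)=\dist(t,\partial I_\tau)/|I_\tau|$. If $0\le a<\frac12$, the
kernel $1_{C_\tau}(t)\,\delta(t,\tau)^{-a}$ maps $L^2(U)$ to $L^2(\Gamma_\psi)$,
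with a bound depending only on $a$.
\end{lemma}

\begin{proof}
Choose $r\in(1,2)$ with $ar'<1$, and let $M$ be the Hardy--Littlewood maximal
operator. By \eqref{E:dilate} and Lemma \ref{L:caps}(iv), $I_\tau$ and $m(\tau)$
lie in a common interval of length $\approx|I_\tau|\approx V(\tau)$. H\"older's
inequality gives, for $f\ge0$,
\[
\int_{I_\tau}f\,\delta^{-a}\,dt\lesssim
|I_\tau|\Big(\frac1{|I_\tau|}\int_{I_\tau}f^r\Big)^{1/r}
\lesssim V(\tau)\,\big[M(f^r)(m(\tau))\big]^{1/r}.
\]
Square, integrate in $\tau$, and substitute $m=m(\tau)$. Since $m'\approx V^2$,
the result is $\lesssim\int M(f^r)^{2/r}\lesssim\int f^2$.
\end{proof}

\begin{lemma}\label{L:L2}
If $0\le a<\frac12$, the kernel $1_{C_\xi}(x)\rho(x,\xi)^a$ maps $L^2(G)$
boundedly to $L^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $1\le j\le n$, and regard $\xi_1,\dots,\xi_{j-1},x_{j+1},\dots,x_n$ as
parameters. Define
\[
\psi_j(t)=-\sup\Big\{\sum_{i<j}\xi_iy_i:\
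(y_1,\dots,y_{j-1},t,x_{j+1},\dots,x_n)\in G\Big\}
\]
on the open interval of those $t$ for which the set is nonempty. When finite,
$\psi_j$ is convex. Let $g_j$ and $\delta_j$ be the functions attached to it in
Lemma \ref{L:1d}. Let $k_j$ equal $\delta_j(x_j,\xi_j)^{-a}$ where
$g_j(x_j,\xi_j)$ is defined and less than $1$, and let $k_j=0$ elsewhere. By
Lemma \ref{L:1d} and Fubini's theorem, the operator
\[
T_jF(\xi_1,\dots,\xi_j,x_{j+1},\dots,x_n)
=\int k_j\,F(\xi_1,\dots,\xi_{j-1},x_j,\dots,x_n)\,dx_j
\]
is bounded on $L^2(\R^n)$. The composition $T_n\cdots T_1$ has kernel
$k_1\cdots k_n$. So it suffices to prove, for $\xi\in\Gamma$ and $x\in C_\xi$,
that
\begin{equation}\label{E:factor}
g_j(x_j,\xi_j)<1\ \text{ for all }j,\qquad
\rho(x,\xi)\le\prod_{j=1}^n\frac2{\delta_j(x_j,\xi_j)} .
\end{equation}

Let $E_j=\{y\in G:y_i=x_i\text{ for }i>j\}$ and $w_j=\inf_{E_j}g(\cdot,\xi)$.
Thus $E_0=\{x\}$, $E_n=G$ and $1>w_0\ge\dots\ge w_n=0$. The sublevel sets of
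$g(\cdot,\xi)$ are bounded, so $\psi_j$ is finite and $\xi_j\in\Gamma_{\psi_j}$.
Furthermore
\begin{equation}\label{E:slice}
g_j(t,\xi_j)=\inf\{g(y,\xi):y\in E_j,\ y_j=t\}-w_j .
\end{equation}
In particular $g_j(x_j,\xi_j)=w_{j-1}-w_j<1$.

Let $I=\{g_j(\cdot,\xi_j)<2\}$, and let $J$ be the projection of $S_\xi\cap E_j$
to the $j$th axis. By \eqref{E:slice}, $J\subset I$. If $t\in I$, convexity gives
\[
w_j+g_j\big(\tfrac12(t+x_j),\xi_j\big)<w_j+1+\tfrac12(w_{j-1}-w_j)<2,
\]
so $\frac12(t+x_j)\in J$. Hence
$\dist(x_j,\partial J)\ge\frac12\delta_j(x_j,\xi_j)\,|J|$.

Now let $\ell$ be affine and positive on $G$. The function
\[
t\mapsto\sup\{\ell(y):y\in S_\xi\cap E_j,\ y_j=t\}
\]
is concave and positive on $J$. Its supremum is therefore at most
$|J|/\dist(x_j,\partial J)$ times its value at $x_j$. That is,
\[
\sup_{S_\xi\cap E_j}\ell\le\frac2{\delta_j(x_j,\xi_j)}\,
\sup_{S_\xi\cap E_{j-1}}\ell .
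\]
Multiplying these inequalities over $j$ gives \eqref{E:factor}.
\end{proof}

\subsubsection{The $L^1$ estimate}

If $O\subsetneq\R^n$ is open and convex, $B$ is a ball of radius $r$, and
$0<\alpha<1$, then
\begin{equation}\label{E:layer}
\int_{O\cap B}\dist(y,\partial O)^{-\alpha}\,dy\lesssim r^{n-\alpha}.
\end{equation}
Indeed, by convexity $\dist(y,\partial O)$ is at least $n^{-1/2}$ times the
least of the distances from $y$ to $\partial O$ along the $n$ coordinate lines.
Each of these distances can be integrated along its own family of lines.

\begin{lemma}\label{L:L1}
Let $b>\frac{n-2}2$; if $G$ is a polyhedron, let $b>0$. Then, uniformly in
$x\in G$,
\[
\int_{\{\xi\in\Gamma:\,x\in C_\xi\}}V(\xi)\,\rho(x,\xi)^{-b}\,d\xi\lesssim1 .
\]
\end{lemma}

\begin{proof}
The integral is affine invariant, so take $x=0$. The domain of integration $X$
then lies in the interior of $K=\{\eta:h(\eta)\le1\}$. This is a compact convex
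set containing $0$, and it has interior because $G$ contains no line. After a
linear change of variables, $K$ contains a unit ball and lies in the concentric
ball of radius $n$.

Let $\xi\in X$, $\rho=\rho(0,\xi)$ and $d(\xi)=\dist(\xi,\partial(2K))$. For
$\eta\in K$ the function $1-\ip\eta\cdot$ is positive on $G$, so its values on
$S_\xi$ lie in $(0,\rho]$. Letting $\eta$ range over the unit ball inside $K$
shows that $|y|\le\rho$ on $S_\xi$. By \eqref{E:dilate} and Lemma
\ref{L:caps}(iv), it follows that
\[
W(\xi):=1+|m(\xi)|\lesssim\rho .
\]
Since $h(\xi)\ge0$, we also have
\begin{equation}\label{E:polar}
\ip{\eta-\xi}y\le2+g(y,\xi)\qquad(\eta\in2K,\ y\in G).
\end{equation}
Taking $y=m(\xi)$ gives $W\lesssim1/d$. Finally,
$|\xi|\dist(m(\xi),\partial G)\le g(m(\xi),\xi)\lesssim1$.

Suppose $b>\frac{n-2}2$, and choose $\alpha\in(0,1)$ with $2b+2\alpha>n$. The
Cauchy--Schwarz inequality and the substitution $y=m(\xi)$ give
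\begin{align*}
\Big(\int_XVW^{-b}\,d\xi\Big)^2
&\le\int_XW^\alpha|\xi|^{-\alpha}\,d\xi\,
\int_XV^2W^{-2b-\alpha}|\xi|^\alpha\,d\xi\\
&\lesssim\int_{2K}\frac{d\xi}{d(\xi)^{\alpha}|\xi|^{\alpha}}\,
\int_G\frac{dy}{(1+|y|)^{2b+\alpha}\dist(y,\partial G)^{\alpha}} .
\end{align*}
Split both integrals into dyadic shells of radius $r$ and apply
\eqref{E:layer}. The first is $\lesssim\sum_{r\lesssim1}r^{n-2\alpha}$ and the
second is $\lesssim\sum_{r\ge1}r^{n-2b-2\alpha}$. Both sums converge.

Now let $G$ be a polyhedron and $b>0$. Then $2K$ is a polytope whose number of
facets is bounded independently of $x$. Write these facets as $l_i=0$, where
$l_i(\eta)=c_i-\ip{\omega_i}\eta$, $|\omega_i|=1$ and $0\le l_i\le4n$ on $2K$.
By \eqref{E:polar}, $C_\xi$ lies in three times the polar of $2K-\xi$. This
polar is the convex hull of the points $\omega_i/l_i(\xi)$. Therefore
\[
V(\xi)\lesssim\sum_{Y}|\det(\omega_i)_{i\in Y}|\prod_{i\in Y}l_i(\xi)^{-1},
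\]
where $Y$ runs over sets of $n$ facets.

If $|\eta|\le1/(8\rho)$, then $\|\eta\|_\xi\le\frac14$ and
$|\ip\eta{o_\xi}|\le\frac18$. For $y\in G$, \eqref{E:dilate} then gives
\[
\ip{\xi+\eta}y\le1-g(y,\xi)+\tfrac18+\tfrac12(1+g(y,\xi))\le2 .
\]
So $l_i(\xi)\ge d(\xi)\ge1/(8\rho)$, and
$\rho^{-b}\lesssim\prod_{i\in Y}l_i(\xi)^{b/n}$. In each term with nonzero
determinant, use the $l_i$, $i\in Y$, as variables. That term contributes
$\lesssim(\int_0^{4n}t^{b/n-1}dt)^n<\infty$.
\end{proof}

\subsubsection{Proof of Proposition \ref{P:hardy}}

First let $q<2$, and put $t=\frac2q-1\in(0,1)$. The condition $q>2-\frac2n$ is
the same as $(1-t)/t>n-2$. So in either case of the proposition there are
$a<\frac12$ and $b$ as in Lemma \ref{L:L1} with $tb=(1-t)a$. By H\"older's
inequality,
\[
V(\xi)^t\int_{C_\xi}f\le\Big(V(\xi)\int_{C_\xi}\rho^{-b}f^q\Big)^t
\Big(\int_{C_\xi}\rho^af^{q/2}\Big)^{1-t}.
\]
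The first bracket has $L^1(\Gamma)$ norm $\lesssim\|f\|_q^q$ by Lemma
\ref{L:L1}. The second has $L^2(\Gamma)$ norm $\lesssim\|f\|_q^{q/2}$ by Lemma
\ref{L:L2}. Since $\frac1q=t+\frac{1-t}2$, the left side has $L^q(\Gamma)$ norm
$\lesssim\|f\|_q$. This is the assertion, because $tq=2-q$. Larger values of $q$
follow by Jensen's inequality. \qed

\begin{corollary}\label{C:discrete}
Fix $c>0$ and put $e_j(x)=e^{-cg(x,\xi_j)}$. For $q$ as in Proposition
\ref{P:hardy}, functions $f\ge0$ and numbers $b_j\ge0$,
\[
\sum_jV_j\Big(\frac1{V_j}\int_Ge_jf\Big)^q\lesssim\int_Gf^q,\qquad
\int_G\Big(\sum_jb_je_j\Big)^{q'}\lesssim\sum_jV_jb_j^{q'} .
\]
\end{corollary}

\begin{proof}
For $\lambda\ge1$ we have $\{g(\cdot,\xi)<\lambda\}=C_{\xi/\lambda}$ and
$V(\xi)\le V(\xi/\lambda)\lesssim\lambda^nV(\xi)$. By rescaling $\xi$,
Proposition \ref{P:hardy} remains true with $C_{\xi/\lambda}$ as the inner
domain of integration, at the cost of a factor $\lambda^{nq+n}$. For
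$\xi\in Q_j$, Lemma \ref{L:caps}(iii) gives $V(\xi)\approx V_j$ and
$e_j\lesssim\sum_{\lambda=1}^\infty e^{-c'\lambda}1_{C_{\xi/\lambda}}$ with some
$c'>0$. Also $V_j\approx\int_{Q_j}V(\xi)^2d\xi$ by Lemma \ref{L:caps}(ii). The
first inequality follows from the bounded overlap of the cells and Minkowski's
inequality. The second is its dual.
\end{proof}

\subsection{Mapping properties of the sub-Bergman operators}

\begin{lemma}\label{L:Pj}
Assume \eqref{E:T}. If $\epsilon$ and $c$ are small enough, depending on
$\theta$ and $n$, then for every cell $Q_j$ containing a lattice point,
$\mu_{j,x,u}$ is $A$-adapted to $Q_j$ with $A\lesssim V_j^{-1}e_j(x)e_j(u)$.
\end{lemma}

\begin{proof}
Let $k\in Q_j\cap\Z^n$. Write $\xi=k+\eta$, $g=g(\cdot,k)$ and $o=o_k$. Then
\[
\frac{e^{\ip{\xi+v}x+\ip{\xi-v}u}}{L(2\xi)}=
\frac{\exp\big(\ip v{x-u}-g(x)-g(u)+\ip\eta{x-o}+\ip\eta{u-o}\big)}
{\int_G\exp\big(-2g(w)+2\ip\eta{w-o}\big)\,dw}.
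\]
For $\xi\in Q_j$ we have $\|\eta\|_k\lesssim\epsilon$. By \eqref{E:dilate},
$\epsilon$ can be fixed so that $|\ip\eta{w-o}|\le\frac{1-\theta}2(1+g(w))$ for
all $w\in G$. Each differentiation in $\eta$, along a vector with
$\|\cdot\|_k\le1$, produces a factor $\lesssim1+g(x)+g(u)$ in the numerator, or
a factor $\lesssim1+g(w)$ in the integrand below.

By Lemma \ref{L:caps}(i), the denominator is $\approx V(k)$ and its derivatives
are $\lesssim V(k)$. By \eqref{E:T}, the numerator and its derivatives up to
order $n+1$ are $\lesssim\exp(-\frac{1-\theta}4(g(x)+g(u)))$. Lemma
\ref{L:caps}(iii) allows $k$ to be replaced by $\xi_j$, and Leibniz's rule
finishes the proof.
\end{proof}

\begin{proposition}\label{P:suff}
In Theorem \ref{T:main}, {\rm(c)} implies {\rm(a)} under each of the three
stated hypotheses.
\end{proposition}

\begin{proof}
By duality assume $p>2$. By density, it suffices to estimate $PF$ when $F$ is
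bounded, has compact support, and is a trigonometric polynomial in $y$. Then
only finitely many $P_jF$ are nonzero. Put
\[
\Phi(u)=\|F(u,\cdot)\|_{L^p(\T^n)},\qquad b_j=V_j^{-1}\int_Ge_j\Phi .
\]
Lemmas \ref{L:mult} and \ref{L:Pj} give
$\|P_jF(x,\cdot)\|_{L^p(\T^n)}\lesssim b_je_j(x)$. Hence, by \eqref{E:HY},
\[
\|PF\|_p^p\lesssim\int_G\Big(\sum_jb_j^{p'}e_j(x)^{p'}\Big)^{p-1}dx .
\]
Apply the second inequality of Corollary \ref{C:discrete} with $q'=p-1$, and
with $cp'$ in place of $c$. This is permitted for all $p>2$ if $n=2$ or if $G$
is a polyhedron. In general it is permitted when $p-1<\frac{2n-2}{n-2}$, that
is, when $p<3+\frac2{n-2}$. Then apply the first inequality with $q=p$:
\[
\|PF\|_p^p\lesssim\sum_jV_jb_j^p\lesssim\int_G\Phi^p=\|F\|_p^p .\qedhere
\]
\end{proof}

\section{The general case: $L^p$ non-boundedness}\label{S:unbdd}

\subsection{Testing on monomials}

Together with Proposition \ref{P:suff}, the next result proves Theorem
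\ref{T:main}.

\begin{proposition}
In Theorem \ref{T:main}, {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent
to {\rm(c)}.
\end{proposition}

\begin{proof}
The orthogonal projection of $f$ onto $\C\phi_k$ is the average over $t\in\T^n$
of $e^{-i\ip{k-\one}t}(\BP f)(e^{it_1}z_1,\dots,e^{it_n}z_n)$. So the $L^p$ norm
of this rank one projection is at most that of $\BP$. This norm is the quotient
in (b). Thus (a) implies (b).

If \eqref{E:T} holds, then
\[
e^{\ip{k+v}x}e^{\ip{k-v}u}\lesssim e^{2h(k)}e^{-(1-\theta)(g(x,k)+g(u,k))}.
\]
Take the $L^p$ norm in $x$ and the $L^{p'}$ norm in $u$. By Lemma
\ref{L:caps}(i), the right side gives $\lesssim e^{2h(k)}V(k)\approx L(2k)$. In
view of \eqref{E:norms}, this is (b).

Conversely, let $M$ be the supremum in (b), and fix $k\in\Lambda$. By
\eqref{E:norms}, $k_\pm=k\pm v$ belong to $\Gamma$. Put $g_\pm=g(\cdot,k_\pm)$.
Let $\mu_+$ and $\mu_-$ be the probability densities on $G$ proportional to
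$e^{-pg_+}$ and $e^{-p'g_-}$. Then \eqref{E:norms} gives
\begin{equation}\label{E:affinity}
\int_G\mu_+^{1/p}\mu_-^{1/p'}\ge\frac1M .
\end{equation}
By Lemma \ref{L:caps}(i), $\mu_\pm\lesssim1/V(k_\pm)$ and
$\int_{\{g_\pm\ge\lambda\}}\mu_\pm\lesssim1/\lambda$. Using H\"older's
inequality, choose $\lambda\ge1$, independent of $k$, so that the convex set
\[
A=\{g_+<\lambda\}\cap\{g_-<\lambda\}
\]
contributes at least $1/(2M)$ to the integral in \eqref{E:affinity}. H\"older's
inequality again gives $\int_A\mu_\pm\gtrsim1$. Hence
$|A|\gtrsim V(k_\pm)\gtrsim|\{g_\pm<\lambda\}|$.

If a convex body $A$ fills a fixed fraction of a convex body $A'$, the two have
comparable widths in every direction. To see this, normalize $A'$ by John's
theorem and note that $A$ cannot lie in a thin slab. Now $g_--g_+$ equals
$2\ip v\cdot$ plus a constant, so $\ip v\cdot$ varies by at most $\lambda$ on
$A$. It follows that $\|v\|_{k_\pm}\lesssim1$. Fix $x_0\in A$. By
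\eqref{E:dilate}, for $x\in G$,
\[
|g_+(x)-g_-(x)|\le\lambda+2|\ip v{x-x_0}|\lesssim1+\min(g_+(x),g_-(x)).
\]

Let $D=h(k_+)+h(k_-)-2h(k)\ge0$, so that $2g(\cdot,k)=g_++g_--D$. Evaluation at
$x_0$ gives $D\le2\lambda$. The last display gives
$g(\cdot,k)\le C_1(1+g_\pm)$ for some $C_1>1$ independent of $k$. Consequently
\begin{align*}
\ip v{x-u}-g(x,k)-g(u,k)&=D-g_+(x)-g_-(u)\\
&\le2\lambda+2-C_1^{-1}\big(g(x,k)+g(u,k)\big).
\end{align*}
Interchanging $x$ and $u$ as well, we obtain \eqref{E:T} with $\theta=1-1/C_1$.
\end{proof}

\subsection{An obstruction that monomials do not detect}

\begin{proof}[Proof of Theorem \ref{T:cone}]
Write $x=(x',x_n)$. Let $\mathcal C=\{|x'|<-x_n\}$ and
$G=\mathcal C\cap\{x_n>-1\}$, and let $\Omega\subset(\C\setminus\{0\})^n$ be the
pseudoconvex Reinhardt domain with logarithmic image $G$. Since $G$ is bounded,
$h$ is Lipschitz. So $\sigma(\Omega)=\infty$, and (b) holds for all $p$.

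Suppose that $\BP$ is bounded on $L^q$. The factors $e^{\pm\ip vx}$ are bounded
on $G$, so the operator \eqref{E:P} with $v=0$ is bounded on
$L^q(G\times\T^n)$. In the variable $\zeta=x+iy$, that operator has kernel
\[
K(\zeta,\omega)=(2\pi)^{-n}\sum_{k\in\Z^n}
\frac{e^{\ip k{\zeta+\bar\omega}}}{L(2k)} .
\]
Let $w=(0,\dots,0,-1)$. For small $t>0$, apply the operator to the indicator of
the ball $|\omega-tw|<t/2$, normalized to have integral $1$. By the mean value
property the result is $K(\cdot,tw)$. Hence
$\|K(\cdot,tw)\|_q\lesssim t^{-2n+2n/q}$. Equivalently, the functions
$K_t(\zeta)=t^{2n}K(t\zeta,tw)$ have uniformly bounded $L^q$ norms on
$t^{-1}(G\times(-\pi,\pi)^n)$. They are given by
\[
K_t(\zeta)=\frac{t^n}{(2\pi)^n}\sum_{\xi\in t\Z^n}
\frac{e^{\ip\xi{\zeta+w}}}{L_t(2\xi)},\qquad
L_t(\xi)=\int_{G/t}e^{\ip\xi x}dx .
\]

Put $\Delta(\zeta)=\zeta_n^2-\zeta_1^2-\dots-\zeta_{n-1}^2$. As $t\downarrow0$,
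$1/L_t(\xi)$ decreases to $1/\int_{\mathcal C}e^{\ip\xi x}dx$. By Lorentz
invariance and homogeneity, this limit is $c\Delta(\xi)^{n/2}$ for
$\xi_n>|\xi'|$ and $0$ elsewhere. By Dini's theorem the convergence is locally
uniform. Fix $\zeta$ with real part $x\in\mathcal C$. For small $t$, the set
$G/t$ contains a fixed ball about $\frac12(x+w)$, so the summands above are
$O(e^{-c'|\xi|})$ uniformly in $t$. The Riemann sums therefore converge:
\[
K_t(\zeta)\to c_1\int_{\xi_n>|\xi'|}e^{\ip\xi{\zeta+w}}\Delta(\xi)^{n/2}d\xi
=c_2\,\Delta(\zeta+w)^{-n},\qquad c_2>0 .
\]
The last identity holds for real $\zeta$ by invariance and homogeneity, and in
general by analytic continuation. Fatou's lemma now gives
\[
\int_{\mathcal C}\int_{\R^n}|\Delta(x+w+iy)|^{-nq}\,dy\,dx<\infty .
\]

By the same invariance, the inner integral equals $c_q\Delta(x+w)^{n/2-nq}$ with
$0<c_q\le\infty$. For large $R$, the region $R<-x_n<2R$, $0<-x_n-|x'|<1$ has
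measure $\approx R^{n-1}$, and $\Delta(x+w)\approx R$ there. Summing over dyadic
$R$ forces $n-1+\frac n2-nq<0$, that is, $q>\frac{3n-2}{2n}$. The exponent
conjugate to $\frac{3n-2}{2n}$ is $3+\frac4{n-2}$, so the theorem follows by
duality.
\end{proof}

\section{Bounded domains: degenerate $L^p$ mapping}\label{S:degen}

Let $\Omega$ be bounded, and assume that $n=2$ or that $G$ is a polyhedron. By
Theorem \ref{T:main}, it remains only to compute $\sigma(\Omega)$. If $G$ is
bounded then $h$ is Lipschitz and $\sigma(\Omega)=\infty$, so assume that $G$ is
unbounded. Note that $|1-\frac2p|<\frac1\kappa$ is equivalent to
$\frac{2\kappa}{\kappa+1}<p<\frac{2\kappa}{\kappa-1}$.

\subsection{Rational and irrational directions}

The recession cone of $G$ lies in the negative orthant and has finitely many
extreme rays. Let these be spanned by $-\nu^1,\dots,-\nu^N$, where $\nu^i$ is a
primitive integer vector whenever the ray is rational. Then
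\[
\Gamma=\{\xi:\ip\xi{\nu^i}>0\text{ for all }i\}.
\]
Put $\kappa=\max_i\ip\one{\nu^i}$ if all the rays are rational, and
$\kappa=\infty$ otherwise. In the rational case $\ip k{\nu^i}\ge1$ for
$k\in\Lambda$, and so
\begin{equation}\label{E:inside}
1-s\kappa\le\frac{\ip{k+r\one}{\nu^i}}{\ip k{\nu^i}}\le1+s\kappa
\qquad(k\in\Lambda,\ |r|\le s).
\end{equation}
In particular $k+r\one\in\Gamma$ if $|r|\le s<1/\kappa$.

\begin{lemma}\label{L:arith}
$\sigma(\Omega)\le1/\kappa$.
\end{lemma}

\begin{proof}
Fix $\nu=\nu^i$ and suppose that $D_s$ is finite on $\Lambda$. Then
$k-s\one\in\overline\Gamma$, so $s\ip\one\nu\le\ip k\nu$, for all
$k\in\Lambda$.

Let $k_0\in\Z^n$ satisfy $\ip{k_0}\nu>0$. Choose $\xi_0$ with
$\ip{\xi_0}\nu=0$ and $\ip{\xi_0}{\nu^l}>0$ for $l\ne i$. By Dirichlet's theorem
on simultaneous approximation, there are integers $M_j\to\infty$ and points
$k_j\in\Z^n$ with $k_j-M_j\xi_0\to0$. Then $k_0+k_j\in\Lambda$ for large $j$,
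and $\ip{k_0+k_j}\nu\to\ip{k_0}\nu$. Hence $s\ip\one\nu\le\ip{k_0}\nu$. The
group $\{\ip{k}\nu:k\in\Z^n\}$ is $\Z$ in the rational case and is dense in $\R$
otherwise. The lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:poly}]
On $\overline\Gamma$, $h$ is a maximum of finitely many linear functions, and so
it is Lipschitz. By \eqref{E:inside}, $D_s$ is bounded on $\Lambda$ for
$s<1/\kappa$. With Lemma \ref{L:arith} this gives $\sigma(\Omega)=1/\kappa$.
\end{proof}

\subsection{Tame ends}

\begin{proof}[Proof of Theorem \ref{T:plane}]
The limiting directions of the two ends span the recession cone. If one of them
is irrational, Lemma \ref{L:arith} gives $\sigma(\Omega)=0$. Assume that both
are rational. We show that $\sigma(\Omega)=1/\kappa$ if both ends are tame, and
that $\sigma(\Omega)>0$ forces both to be tame.

Fix an end, with direction $-\nu$. Parametrize $\partial G$ by arclength as
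$c(t)$, with $t\to+\infty$ along this end, and take $\vartheta$ to be right
continuous. The outer normals converge to the direction of an edge of $\Gamma$,
spanned by an integer vector $\tau\perp\nu$. For $\xi\in\Gamma$ let
$\omega(\xi)$ be the angle between $\xi$ and $\tau$, so that
$\sin\omega(\xi)=\ip\xi\nu/(|\xi||\nu|)$. Put
\[
t(\omega)=\inf\{t:\vartheta(t)\le\omega\},\qquad x(\xi)=c\big(t(\omega(\xi))\big).
\]
Condition \eqref{E:tame} says precisely that $t(\omega/2)-t(\omega)$ stays
bounded as $\omega\to0$.

The point $x(\xi)$ maximizes $\ip\xi\cdot$ on $\overline G$, so it is a
subgradient of $h$ at $\xi$. For $s<1/\kappa$ and $k\in\Lambda$ it follows that
\begin{equation}\label{E:D}
D_s(k)=\int_0^s\ip\one{x(k+r\one)-x(k-r\one)}\,dr,
\end{equation}
and the integrand is nonnegative and nondecreasing in $r$. Suppose that $|k|$ is
large and $\omega(k)$ is small. Between the points $x(k\pm r\one)$, the tangent
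to $\partial G$ is then close to $-\nu/|\nu|$. Since $\ip\one\nu>0$,
\begin{equation}\label{E:arc}
\ip\one{x(k+r\one)-x(k-r\one)}\approx
\big|t(\omega(k-r\one))-t(\omega(k+r\one))\big| .
\end{equation}

Assume that both ends are tame, and let $s<1/\kappa$. For $k$ as in
\eqref{E:arc} and $0\le r\le s$, \eqref{E:inside} gives
$\omega(k\pm r\one)\approx\omega(k)$. By tameness the right side of
\eqref{E:arc} is bounded, and hence so is $D_s(k)$. The same argument applies
near the other edge of $\Gamma$. For all but finitely many of the remaining
$k\in\Lambda$, the directions of $k\pm r\one$ stay in a compact subset of
$\Gamma$, on which $x(\cdot)$ is bounded. So $D_s$ is bounded on $\Lambda$. With
Lemma \ref{L:arith}, $\sigma(\Omega)=1/\kappa$.

Conversely, assume that $D_s$ is bounded on $\Lambda$ for some
$s\in(0,1/\kappa)$. Choose $k_0\in\Z^2$ with $\ip{k_0}\nu=1$. Then
$k_M=k_0+M\tau$ lies in $\Lambda$ for all large integers $M$. With
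$\beta=\frac s2\ip\one\nu\in(0,\frac12)$,
\[
\omega\big(k_M\pm\tfrac s2\one\big)=\frac{1\pm\beta+o(1)}{M|\tau||\nu|}
\qquad(M\to\infty).
\]
The integrand in \eqref{E:D} is at most $2D_s(k)/s$ at $r=s/2$. So, by
\eqref{E:arc}, $t(\cdot)$ varies by a bounded amount on the interval between
these two angles. For small $\omega$, the interval $[\omega/2,\omega]$ is
covered by a number of such intervals that depends only on $\beta$. Hence the
end is tame.
\end{proof}

\begin{remark}
A tame end has exponentially decaying $\vartheta$. Consider the domains of
\cite{Zey13},
\[
|z_1|<1,\qquad |z_2|<(1-|z_1|^2)^A\exp\big(-B(1-|z_1|^2)^{-\alpha}\big),
\]
with $A\ge0$ and $B,\alpha>0$. At the end where $|z_1|\to1$ one has
$\vartheta(t)\approx t^{-1-1/\alpha}$, so Theorem \ref{T:plane} gives
$I(\Omega)=\{2\}$. The next proof shows that rapid decay of $\vartheta$ does not
suffice for tameness.
\end{remark}

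\subsection{Smooth domains and convex domains}

\begin{proof}[Proof of Corollary \ref{C:smooth}]
Choose a nonzero function $\beta\ge0$ in $C_c^\infty((0,1))$, and set
\[
\chi(t)=\int_{-\infty}^t(t-u)\sum_{j=1}^\infty e^{-j^3}\beta(u+j^2)\,du .
\]
Then $\chi$ is smooth and convex, $\chi'>0$, and $\chi(t)\to\infty$ as
$t\to+\infty$. As $t\to-\infty$, $\chi$ and each of its derivatives are
$O(e^{-N|t|})$ for every $N$. Hence $\chi(\log|z_2|)$, given the value $0$ at
$z_2=0$, is smooth and subharmonic on $\C$. Let
\[
\Omega=\{(z_1,z_2)\in\C^2:\ |z_1|^2+\chi(\log|z_2|)<1\}.
\]
This is a bounded complete Reinhardt domain. Its defining function is smooth and
plurisubharmonic, and has nonzero gradient on the boundary because $\chi'>0$. So
$\Omega$ is smoothly bounded and pseudoconvex.

The curve $\partial G$ is $x_1=\frac12\log(1-\chi(x_2))$. At the end where
$x_2\to-\infty$,
\[
\tan\vartheta=\frac{\chi'(x_2)}{2(1-\chi(x_2))} .
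\]
On the interval $[1-(j+1)^2,-j^2]$, which has length $2j$, the function $\chi'$
is a positive constant. So there are arbitrarily long arcs on which
$\vartheta>0$ varies by a factor tending to $1$. The end is not tame, and
$I(\Omega)=\{2\}$ by Theorem \ref{T:plane}.

Now let $\Omega\subset\C^2$ be a bounded convex Reinhardt domain. It is
complete, so its ends have directions $-(1,0)$ and $-(0,1)$, and $\kappa=1$.
Near $z_2=0$ it is given by $|z_1|<R(|z_2|)$, with $R$ positive, concave and
nonincreasing. At the corresponding end, $\tan\vartheta=r|R'(r)|/R(r)$, where
$r=e^{x_2}$ and $R'$ is a one-sided derivative. The quotient $|R'|/R$ is
nondecreasing in $r$. So lowering $x_2$ by $1$ multiplies $\tan\vartheta$ by at
most $1/e$, and the end is tame. The other end is treated in the same way.
Theorem \ref{T:plane} gives $I(\Omega)=(1,\infty)$.
\end{proof}

\end{document}
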